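\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\we}{\wedge}
\newcommand{\ve}{\vee}
\newcommand{\bwe}{\bigwedge}
\newcommand{\bve}{\bigvee}
\newcommand{\da}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\res}{{\restriction}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}

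\title{Separation axioms for frames: regular locales embed in Hausdorff spaces, but not always in regular ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every locale is a sublocale of a topological space. We determine whether this remains true when the same separation axiom is imposed on the locale and on the space. For fitness it does. For the Hausdorff axiom, the strong Hausdorff axiom and regularity it does not, even if localic products of spaces are allowed.

For regularity the failure is extreme: every regular locale is a closed sublocale of a regular locale on which all maps to Urysohn spaces, and so all maps to regular spaces, are constant. Nevertheless, we prove that every regular locale is a dense sublocale of a Hausdorff space. Here regularity cannot be replaced by fitness together with the strong Hausdorff property. All results are theorems of ZFC.

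It follows that the sublocales of localic products of Hausdorff spaces define a pointfree Hausdorff axiom which is conservative, hereditary, productive, implied by regularity, and equivalent to regularity for compact locales.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we ask whether the separation axioms of pointfree topology are generated by the spaces which satisfy them. Our starting point is the work of Suarez \cite{suarez}, where \emph{Raney extensions} are proposed as structures standing to $T_0$ spaces as frames stand to sober spaces. There, they are used to compare pointfree separation axioms with classical ones. For example, the subfit frames turn out to be those which have a $T_1$ Raney extension. The relation between frames and spaces suggests a more direct comparison. Frames are precisely the homomorphic images of topologies, that is, locales are precisely the sublocales of spaces. Are the regular locales, then, precisely the sublocales of regular spaces? The same may be asked of any axiom which is inherited by sublocales.

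\medskip

The answer is known at the two ends of the usual scale. A completely regular locale embeds in its Stone--\v{C}ech compactification, and this is a compact Hausdorff space (see \cite{bm80,johnstone82}). Rosick\'y and \v{S}marda \cite{rs85} introduced the $T_1$-locales, and identified them as the epireflective subcategory generated by the sober $T_1$ spaces. Between these lie the axioms which occupy much of the book \cite{pp21}: fitness and the strong Hausdorff property of Isbell \cite{isbell72}, the Hausdorff property of Johnstone and Sun \cite{js88} and of Paseka and \v{S}marda \cite{ps92}, and regularity. The implications among these have been studied in detail (see \cite{pp21,arrieta}), but we know of no earlier answer to our question for fit, strongly Hausdorff or regular locales. We prove the following.
\begin{itemize}
\item Every regular locale is a dense sublocale of a Hausdorff space (Theorem \ref{t:embed}).
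\item Every regular locale is a closed sublocale of a regular locale on which all maps to Urysohn spaces are constant (Theorem \ref{t:constant}). In particular, some regular locales embed in no localic product of regular spaces.
\item There is a fit, strongly Hausdorff locale which embeds in no localic product of Hausdorff spaces (Theorem \ref{t:sh}).
\item Every fit locale is a dense sublocale of a fit $T_1$ space (Theorem \ref{t:fit}).
\end{itemize}
The second and third results delimit the first on both sides: its conclusion cannot be improved to Urysohn, and its hypothesis cannot be relaxed to fit and strongly Hausdorff. The second result should be compared with the theorems of Hewitt \cite{hewitt46} and Herrlich \cite{herrlich65} on regular spaces with only constant maps into a given space. In those theorems the codomain has to be fixed in advance, because a regular space can be mapped to itself. For locales, one example serves for all Urysohn codomains.

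\medskip

These results bear on the long search for a pointfree Hausdorff axiom, which is recounted in Chapter III of \cite{pp21}. Each of the two standard candidates has a drawback. The strong Hausdorff property fails for some Hausdorff spaces, while the Hausdorff property does not force a compact locale to be regular. There is an evident smallest candidate among the hereditary and productive ones, namely being a sublocale of a localic product of Hausdorff spaces. It has neither drawback, and our embedding theorem shows that it follows from regularity, as a Hausdorff axiom should (Theorem \ref{t:hull}).

\medskip

We borrow several ideas from point-set topology. For the embedding theorem, we add points to a locale as limits of sequences of filters, and we keep these points apart by means of Rudin--Keisler incomparable ultrafilters. This is inspired by the non-homogeneity arguments of Frol\'ik \cite{frolik67} and Kunen \cite{kunen90}. The counterexamples rest on the fact that a space must supply a point in the closure of each nonzero part of a locale mapped into it. We arrange many parts without points so that some of the points supplied have to coincide. To do so, we adapt Bing's Example G \cite{bing51}, the chain construction of Jones \cite{jones74}, and the condensation method of Hewitt \cite{hewitt46}.

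\section{Background}

We work in ZFC, and refer to \cite{johnstone82,pp12} for frames and locales. All spaces are $T_0$.

\subsection{Frames and spaces}

We write $\Om(Y)$ for the frame of opens of a space $Y$. We always compute in the category of frames. Thus, a \emph{map from the locale $L$ to the space $Y$} is a frame map $f:\Om(Y)\to L$. It is an \emph{embedding} if it is surjective, it is \emph{dense} if $f(U)=0$ only for $U=\emptyset$, and it is \emph{constant} if its only values are $0$ and $1$. The closed sublocales of $L$ are the frames $\up a$ for $a\in L$.

The \emph{hull} of a class $\ca{K}$ of spaces is the class of sublocales of localic products of members of $\ca{K}$. This is the smallest class of locales which contains $\ca{K}$ and is closed under sublocales and products. A frame $L$ is in the hull of $\ca{K}$ exactly when it is generated by the images of the frame maps $\Om(Y)\to L$ with $Y\in\ca{K}$.

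\subsection{Separation axioms}

We write $a^*$ for the pseudocomplement of $a$, and $a\prec b$ for $a^*\ve b=1$. Note that $a\prec b$ implies $b^*\prec a^*$. A frame $L$ is:
\begin{itemize}
\item \emph{regular} if $a=\bve\{x:x\prec a\}$ for all $a\in L$;
\item \emph{fit} if for $a\nleq b$ there is $c$ with $a\ve c=1$ and $c\to b\nleq b$;
\item \emph{Hausdorff} if for $1\neq a\nleq b$ there are $u\nleq a$ and $v\nleq b$ with $u\we v=0$;
\item \emph{strongly Hausdorff} if its diagonal is closed.
\end{itemize}
We use the following standard facts, for which see \cite{pp21} or the survey in \cite{arrieta}. All four properties are inherited by sublocales and by products. Regular frames are fit and strongly Hausdorff, and strongly Hausdorff frames are Hausdorff. Fit frames are subfit, and their primes are maximal. A space is Hausdorff, or regular, if and only if its frame of opens is. We call a space \emph{fit} if its frame of opens is fit. A space is \emph{Urysohn} if distinct points have neighborhoods with disjoint closures. Regular spaces are Urysohn.

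We say that two frame maps $g,h:L\to M$ \emph{respect disjointness} if $a\we b=0$ implies $g(a)\we h(b)=0$. This says that the pair $(g,h)$ factors through the closure of the diagonal. Hence we have the criterion of Dowker and Strauss: $L$ is strongly Hausdorff if and only if any two frame maps on $L$ which respect disjointness are equal.

\begin{lemma}\label{l:fit}
A frame is fit if and only if for $a\nleq b$ there is $x\leq a$ with $x\nleq b$ and $a\ve(x\to b)=1$.
\end{lemma}
\begin{proof}
Given $c$ as in the definition, put $x=a\we(c\to b)$. Then $c\leq x\to b$. From $a\ve c=1$ we get $c\to b\leq x\ve b$, so that $x\nleq b$. Conversely, given $x$, take $c=x\to b$.
\end{proof}

\subsection{Spaces of filters}

A set $Y$ of proper filters of a frame $L$ is \emph{separating} if for $a\nleq b$ some member of $Y$ contains $a$ and omits $b$. We write $\wh{a}=\{F\in Y:a\in F\}$. Two filters $F$ and $F'$ are \emph{incompatible} if $a\we a'=0$ for some $a\in F$ and $a'\in F'$. The next lemma is the usual construction of a strict extension, as in \cite{banaschewski64}.

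\begin{lemma}\label{l:filters}
If $L$ has a separating set $Y$ of pairwise incompatible proper filters, then $L$ embeds densely in a Hausdorff space.
\end{lemma}
\begin{proof}
We have $\wh{1}=Y$, $\wh{0}=\emptyset$ and $\wh{a}\cap\wh{b}=\wh{a\we b}$. So the sets $\wh{a}$ are a base for a topology, which is Hausdorff by incompatibility. As $Y$ is separating, $\wh{c}\se\bigcup_i\wh{a_i}$ implies $c\leq\bve_i a_i$. Therefore $\bigcup_i\wh{a_i}\mapsto\bve_i a_i$ is well defined, and it is a dense frame surjection.
\end{proof}

For an ultrafilter $\uf$ on $\N$ and a function $\sigma:\N\to\N$, let $\sigma(\uf)=\{A:\sigma^{-1}(A)\in\uf\}$. We need two classical results.

\begin{theorem}\label{t:rk}
\begin{enumerate}
\item \textup{(\cite{kunen72}, see also \cite{sr78})} There are ultrafilters $\uf_1,\uf_2,\dots$ on $\N$ such that $\sigma(\uf_l)\neq\uf_k$ for all $k\neq l$ and all $\sigma:\N\to\N$.
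\item \textup{(See \cite{cn74}, Section 9)} If $\sigma(\uf)=\uf$, then $\{n:\sigma(n)=n\}\in\uf$.
\end{enumerate}
\end{theorem}

\subsection{Raney extensions and MT-algebras}

We build our examples as pairs $(L,C)$, where $C$ is a complete Boolean algebra and $L\se C$ is a subframe. These are the \emph{MT-algebras} of \cite{br23}. The $T_1$ Raney extensions of \cite{suarez} are pairs of this kind in which $L$ meet-generates $C$. It is proved there that every subfit frame has one.

The elements of $L$ are called \emph{open}, their complements are called \emph{closed}, and $\ol{c}$ is the least closed element above $c\in C$. For open $u$ and $v$, we have $u\prec v$ if and only if $\ol{u}\leq v$. Separation axioms for $(L,C)$, and maps from $(L,C)$ to a space, are those of $L$. We say that $(L,C)$ has \emph{dense points} if every nonzero open element is above an atom of $C$. A set of atoms is \emph{closed discrete} if the join of each of its subsets is closed. In a product of Boolean algebras, we identify an element of one factor with the tuple whose other entries are $0$.

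Let $f$ be a map from $(L,C)$ to a space $Y$. We say that $y\in Y$ \emph{adheres} to $c\in C$ if $f(U)\we c\neq0$ for all open $U\ni y$.

\begin{lemma}\label{l:adhere}
Every nonzero $c\in C$ has an adherent point. If $Y$ is Hausdorff, then an atom $x$ has a unique adherent point $f[x]$, and $x\leq f(U)$ if and only if $f[x]\in U$.
\end{lemma}
\begin{proof}
If no point adheres to $c$, then $Y$ is a union of opens $U$ with $f(U)\we c=0$, and so $c=c\we f(Y)=0$. Now let $Y$ be Hausdorff, and let $y$ adhere to an atom $x$. If $y\in U$, then $x\leq f(U)$. If $y\notin U$, then $U$ is a union of opens each of which misses a neighborhood of $y$, and so $x\we f(U)=0$. This also gives uniqueness.
\end{proof}

\section{Embeddings into spaces}

\subsection{Fitness}

We start with fitness, where it is enough to refine the topology of the space of prime filters by declaring certain small sets to be closed.

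\begin{theorem}\label{t:fit}
Every fit locale embeds densely in a fit $T_1$ space.
\end{theorem}
\begin{proof}
Let $L$ be fit, and let $Y$ be the set of its prime filters, which is separating. Call $N\se Y$ \emph{negligible} if for all $a\nleq b$ there is $x\leq a$ with $x\nleq b$ and $N\se\wh{x\to b}$. Shrinking $x$ enlarges $x\to b$, so the negligible sets form an ideal. Let $\tau$ consist of the sets $\wh{a}\sm N$ with $N$ negligible. It is closed under finite intersections.

Consider a union $U=\bigcup_i(\wh{a_i}\sm N_i)$, and put $s=\bve_i a_i$. We claim that $\wh{s}\sm U$ is negligible. Let $a\nleq b$. If $a\we s\leq b$, then $\wh{s}\se\wh{a\to b}$, and we take $x=a$. Otherwise, $a\we a_i\nleq b$ for some $i$. Using Lemma \ref{l:fit} and then negligibility of $N_i$, we find $x\leq a\we a_i$ with $x\nleq b$, $a_i\ve(x\to b)=1$ and $N_i\se\wh{x\to b}$. As the filters are prime,
\[
\wh{s}\sm U\se(Y\sm\wh{a_i})\cup N_i\se\wh{x\to b}.
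\]
This proves the claim, and so $\tau$ is a topology. It is clearly $T_0$.

Next, if $a\nleq b$ and $N$ is negligible, then $\wh{a}\sm N\nsubseteq\wh{b}$. Indeed, take $x$ as in the definition, and $F\in Y$ containing $x$ and omitting $b$. Then $x\to b\notin F$, so $F\notin N$. It follows that $\wh{a}\sm N\mapsto a$ is well defined. By the previous paragraph, it is a dense frame surjection $\tau\to L$.

To see that $\tau$ is fit, let $U=\wh{a}\sm N$ and $V=\wh{b}\sm N'$ be opens with $U\nsubseteq V$. By Lemma \ref{l:fit}, we need an open $W\se U$ such that $W\sm V$ is nonempty and has its closure in $U$. If $a\leq b$, then $U\sm V\se N'$ is negligible, hence closed, and we take $W=U$. If $a\nleq b$, choose $x\leq a$ with $x\nleq b$, $a\ve(x\to b)=1$ and $N\se\wh{x\to b}$. Put $W=\wh{x}\sm(N\cup N')$. Then $W\nsubseteq\wh{b}$, and
\[
W\sm V\se\wh{x}\sm\wh{b}\se Y\sm\wh{x\to b}\se U,
\]
where the third set is closed. Finally, a fit $T_0$ space is $T_1$, as its prime opens are maximal.
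\end{proof}

\subsection{Regularity}

Throughout this subsection, $L$ is a regular frame. Our goal is to find a set of filters as in Lemma \ref{l:filters}. As $\prec$ need not interpolate, we keep track of the lengths of its chains. For $k\geq1$, we write $a\prec^k b$ if there is a chain $a=a_0\prec a_1\prec\dots\prec a_k=b$. For a prime filter $P$, we put
\[
P^k=\{b\in L:a\prec^k b\text{ for some }a\in P\}.
\]
These are filters, and $P\supseteq P^1\supseteq P^2\supseteq\cdots$. For prime filters $P$ and $Q$, we write $P\approx Q$ if $P^k\se Q$ for some $k$.

\begin{lemma}\label{l:chains}
Let $P$ and $Q$ be prime filters.
\begin{enumerate}
\item If $a\prec^{k+1}b$ and $b\notin P$, then $a^*\in P^k$.
\item If $P^k\se Q$, then $P^{k+l}\se Q^l$ for all $l\geq1$.
\item The relation $\approx$ is an equivalence relation.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $a\prec^k c\prec b$. Then $c^*\in P$ by primeness, and $c^*\prec^k a^*$. Item (2) follows by cutting a chain in two, and it gives transitivity of $\approx$. Reflexivity is clear. For symmetry, suppose that $P^k\se Q$, and let $a\in Q$ and $a\prec^{k+1}b$. If $b\notin P$, then $a^*\in Q$ by (1), which is impossible. So $Q^{k+1}\se P$.
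\end{proof}

We fix one representative in each class of $\approx$, and we fix ultrafilters $\uf_k$ as in Theorem \ref{t:rk}. A sequence $Z=(Z_n)_{n\in\N}$ of representatives is \emph{discrete} if for every $k$ there are pairwise disjoint elements $c_n\in Z_n^k$. For a discrete sequence $Z$ and $k\geq1$, we define a proper filter
\[
\Lambda_k(Z)=\{a\in L:\{n:a\in Z_n^k\}\in\uf_k\}.
\]
We call these the \emph{limit filters}. It is essential that each length $k$ has its own ultrafilter.

\begin{proposition}\label{p:limits}
Any two limit filters are either equal or incompatible.
\end{proposition}
\begin{proof}
Consider $\Lambda_k(Z)$ and $\Lambda_l(W)$. Choose pairwise disjoint elements $c_n\in Z_n^{k+l+1}$, and pairwise disjoint elements $d_m\in W_m^{k+l+1}$. Distinct representatives are inequivalent. So, after shrinking these elements, we may assume that
\begin{equation}\label{e:diag}
Z_n\neq W_n\quad\text{implies}\quad c_n\notin W_n\text{ and }d_n\notin Z_n.
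\end{equation}
Choose $a_n\in Z_n^k$ with $a_n\prec^{l+1}c_n$, and $b_m\in W_m^l$ with $b_m\prec^{k+1}d_m$. Put
\[
\Sigma=\{(n,m):c_n\in W_m\},\qquad\Sigma'=\{(n,m):d_m\in Z_n\}.
\]

Suppose first that some rectangle $A\times A'$, with $A\in\uf_k$ and $A'\in\uf_l$, misses $\Sigma\cup\Sigma'$. By Lemma \ref{l:chains}(1), we have $a_n^*\in W_m^l$ and $b_m^*\in Z_n^k$ for all $(n,m)\in A\times A'$. Define
\[
u=\bve_{n\in A}\Big(a_n\we\bwe_{m\in A',\,m\leq n}b_m^*\Big),\qquad
v=\bve_{m\in A'}\Big(b_m\we\bwe_{n\in A,\,n\leq m}a_n^*\Big).
\]
Then $u\we v=0$. Furthermore, $u\in Z_n^k$ for all $n\in A$, and $v\in W_m^l$ for all $m\in A'$. Hence the two limit filters are incompatible.

Otherwise, since these rectangles are closed under finite intersections, one of $\Sigma$ and $\Sigma'$ meets all of them. By symmetry, we may assume that $\Sigma$ does. As the $c_n$ are pairwise disjoint, for each $m$ there is at most one $n$ with $(n,m)\in\Sigma$. Call it $\sigma(m)$. For every $A\in\uf_k$, the set $\sigma^{-1}(A)$ meets all members of $\uf_l$, and so belongs to $\uf_l$. Thus the domain of $\sigma$ is in $\uf_l$, and any extension of $\sigma$ to $\N$ sends $\uf_l$ to $\uf_k$. By Theorem \ref{t:rk}, we have $k=l$ and $\{n:c_n\in W_n\}\in\uf_k$. By \eqref{e:diag}, $\{n:Z_n=W_n\}\in\uf_k$, and so the two limit filters are equal.
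\end{proof}

We also have to accommodate the points which $L$ already has.

\begin{lemma}\label{l:points}
A completely prime filter $P$ is incompatible with every other completely prime filter, and with every limit filter which does not contain $P$.
\end{lemma}
\begin{proof}
By regularity, $P^j=P$ for all $j$. Let $Q$ be another completely prime filter, say with $c\in P\sm Q$. For $a\in P$ with $a\prec c$, we have $a^*\in Q$. Now let $c\in P\sm\Lambda_k(Z)$, and choose $a\in P$ and $b$ with $a\prec^{k+1}b\prec^k c$. Whenever $c\notin Z_n^k$, we have $b\notin Z_n$, and so $a^*\in Z_n^k$ by Lemma \ref{l:chains}(1). Hence $a^*\in\Lambda_k(Z)$.
\end{proof}

\begin{lemma}\label{l:enough}
Suppose that $a\nleq b$, and that no completely prime filter contains $a$ and omits $b$. Then there is a limit filter which contains $a$, omits $b$, and contains no completely prime filter.
\end{lemma}
\begin{proof}
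We first show that for $c\leq a$ with $c\nleq b$ there are disjoint $c_0,c_1\prec c$, neither of which is below $b$. The set $\{x:x\we c\nleq b\}$ is an upset which contains $a$, omits $b$, and contains a join only if it contains one of its terms. By assumption, it cannot be closed under binary meets. So there are $x,y\leq c$ with $x\nleq b$, $y\nleq b$ and $x\we y\leq b$. Choose $c_0\prec x$ with $c_0\nleq b$. Since $y=(y\we c_0^*)\ve(y\we x)$, we have $y\we c_0^*\nleq b$, and we may choose $c_1\prec y\we c_0^*$ with $c_1\nleq b$.

We can therefore find elements $a_s\nleq b$, indexed by the finite binary sequences, such that $a_\emptyset\prec a$, and such that $a_{s0}$ and $a_{s1}$ are disjoint and satisfy $a_{s0},a_{s1}\prec a_s$. For each $\xi\in2^\N$, take a prime filter $P_\xi$ which contains all the $a_{\xi\res n}$ and omits $b$. Let $Z_\xi$ be its representative. Each $a_{\xi\res n}$ belongs to $P_\xi^j$ for all $j$, and so to $Z_\xi^j$ for all $j$, by Lemma \ref{l:chains}(2).

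For each $\xi$ there is $k$ with $Z_\xi^k\se P_\xi$. As $2^\N$ is uncountable, a single $k$ works for infinitely many $\xi$. Among these, choose a sequence $\xi_n$ having pairwise incomparable finite initial segments $s_n$. The elements $a_{s_n}$ show that $Z=(Z_{\xi_n})_n$ is discrete. The filter $\Lambda_k(Z)$ contains $a_\emptyset$, and it omits $b$ by the choice of $k$. A completely prime filter contained in $\Lambda_k(Z)$ would omit both $b$ and $a_\emptyset^*$. It would then contain $a$, contrary to our assumption.
\end{proof}

\begin{theorem}\label{t:embed}
Every regular locale embeds densely in a Hausdorff space.
\end{theorem}
\begin{proof}
Let $Y$ consist of the completely prime filters, together with the limit filters which contain no completely prime filter. Its members are pairwise incompatible by Proposition \ref{p:limits} and Lemma \ref{l:points}. It is separating by Lemma \ref{l:enough}. So Lemma \ref{l:filters} applies.
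\end{proof}

\section{Locales with few maps to spaces}

Both of our counterexamples come from the following notion. Let $\ca{K}$ be a class of Hausdorff spaces. A \emph{test} for $\ca{K}$ is an MT-algebra $\G$, together with an infinite set $J$ and a closed discrete set of pairwise distinct atoms $r_j^+,r_j^-$ $(j\in J)$, such that every map $f$ from $\G$ to a member of $\ca{K}$ satisfies $f[r_j^+]=f[r_j^-]$ for some $j$. The index $j$ may depend on $f$. We first show how to remove this dependence, and then we construct two tests.

\subsection{Gluing}\label{s:glue}

Let $\X=(L,C)$ and $\G_i=(L_i,C_i)$, for $i\in I$, be MT-algebras. For each $i$, let $R_i$ be a closed discrete set of atoms of $\G_i$, and let $g_i$ be a function from $R_i$ to the atoms of $C$. Put $o_i=\neg\bve R_i$ and $C'=C\times\prod_i\{c\in C_i:c\leq o_i\}$. We have complete Boolean homomorphisms $\pi:C'\to C$ and $\pi_i:C'\to C_i$, where $\pi$ is the projection, and
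\[
\pi_i(c,(c_k)_{k\in I})=c_i\ve\bve\{r\in R_i:g_i(r)\leq c\}.
\]
Let $L'$ consist of those $u\in C'$ such that $\pi(u)$ and all the $\pi_i(u)$ are open. We say that $\X'=(L',C')$ is obtained by \emph{gluing} the $\G_i$ to $\X$. Its closed elements are those whose images under $\pi$ and all the $\pi_i$ are closed. For every $a\in L$, the element $(a,(o_i)_i)$ is open. If $\X$ and all the $\G_i$ have dense points, so does $\X'$. We call $v\in L$ \emph{small} if, for each $i$, only finitely many $r\in R_i$ satisfy $g_i(r)\leq v$.

\begin{lemma}\label{l:glue}
Suppose that all the $\G_i$ are regular.
\begin{enumerate}
\item If $u\in L'$, and $v\in L$ is small with $\ol{v}\leq\pi(u)$, then there is $v'\in L'$ such that $\pi(v')=v$, $\pi(\ol{v'})=\ol{v}$ and $\ol{v'}\leq u$.
\item If $\X$ is regular and its small elements have join $1$, then $\X'$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
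For each $r\in R_i$ with $g_i(r)\leq v$, choose an open element above $r$ whose closure is below the open element $\pi_i(u)\we(o_i\ve r)$. Let $w_i\in L_i$ be the join of these finitely many elements. Put
\[
v'=(v,(w_i\we o_i)_i),\qquad k=(\ol{v},(\ol{w_i}\we o_i)_i).
\]
Then $\pi_i(v')=w_i$ is open, and $\pi_i(k)=\ol{w_i}\ve\bve\{r:g_i(r)\leq\ol{v}\}$ is closed. So $v'$ is open, $k$ is closed, and $v'\leq k\leq u$. This gives (1).

For (2), let $u\in L'$, and let $u'$ be the join of all $x\prec u$. By (1), $\pi(u')=\pi(u)$. If $w\in L_i$ and $\ol{w}\leq\pi_i(u)\we o_i$, then $w$ and $\ol{w}$ remain open and closed, respectively, as elements of $C'$. Hence $u$ and $u'$ agree in all the other components, too.
\end{proof}

Now let $\G$ be a test. Let $\X$ be the discrete space $\Z\times J$, that is, $L=C=\ca{P}(\Z\times J)$. For each triple $i=(n,\varphi^-,\varphi^+)$, where $n\in\Z$ and $\varphi^-,\varphi^+:J\to J$ are injections, glue a copy of $\G$ to $\X$ along
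\[
g_i(r_j^-)=(n,\varphi^-(j)),\qquad g_i(r_j^+)=(n+1,\varphi^+(j)).
\]
In the resulting $\X'=(L',C')$, let $s_n$ be the join of the atoms $(n,j)$, and let $t_n$ be the join of those $o_i$ for which $i$ has first entry $n$. Put
\[
h_n^+=\bve_{m\geq n}(t_m\ve s_{m+1}),\qquad h_n^-=\bve_{m<n}(s_m\ve t_m).
\]
These elements are open, since each $\pi_i$ sends them either to $0$ or to an element above $o_i$. For each $n$, the elements $h_n^-$, $s_n$ and $h_n^+$ form a partition of the top of $C'$.

We define an MT-algebra $\T(\G)$ on $C'\times\ca{P}(\{p^+,p^-\})$. An element $u$ is open if its component in $C'$ is open and, for each sign $\eps$ with $p^\eps\leq u$, we have $h_n^\eps\leq u$ for some $n$. The set $\{p^+,p^-\}$ is closed discrete.

\begin{proposition}\label{p:chain}
If $\G$ is a test for $\ca{K}$, then every map $f$ from $\T(\G)$ to a member of $\ca{K}$ satisfies $f[p^+]=f[p^-]$. If $\G$ is regular and has dense points, then the same holds for $\T(\G)$.
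\end{proposition}
\begin{proof}
Suppose that $f[p^+]\neq f[p^-]$. Let $U$ be an open neighborhood of $f[p^+]$ which misses a neighborhood of $f[p^-]$, and put $J_n=\{j:(n,j)\leq f(U)\}$. Then $J_n=J$ for all large $n$, and $J_{-n}=\emptyset$ for all large $n$. Let $n$ be the largest integer with $|J\sm J_n|=|J|$. As $J$ is infinite, $|J_{n+1}|=|J|$. Choose injections $\varphi^-:J\to J\sm J_n$ and $\varphi^+:J\to J_{n+1}$, and let $i=(n,\varphi^-,\varphi^+)$. Following $f$ by the projection onto $C'$ and by $\pi_i$, we obtain a map $f'$ from $\G$. For all $j$, we have $r_j^+\leq f'(U)$ and $r_j^-\nleq f'(U)$. This contradicts the definition of a test.

Let $\G$ be regular. The $g_i$ are injective, so singletons are small, and $\X'$ is regular by Lemma \ref{l:glue}. The open elements $h_{-n}^+\we h_n^-$ cover the top of $C'$, and a closed element of $\X'$ below one of them is closed in $\T(\G)$. It remains to consider the two new atoms. The open elements $p^+\ve h_n^+$ and $p^-\ve h_n^-$ are disjoint, while $p^+\ve h_n^+$ and $p^-\ve h_{n+1}^-$ have join $1$. Hence $p^+\ve h_{n+1}^+\prec p^+\ve h_n^+$ and $p^-\ve h_n^-\prec p^-\ve h_{n+1}^-$. So $\T(\G)$ is regular. The claim on dense points is clear.
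\end{proof}

\subsection{The strong Hausdorff property}

The next lemma lets us verify the strong Hausdorff property one layer at a time.

\begin{lemma}\label{l:sh}
Let $R$ be a nonempty closed discrete set of atoms of $(L,C)$, and let $o=\neg\bve R$. Suppose that the frame $\da o\se L$ is strongly Hausdorff, and that $\neg r=\bve\{w^*:r\leq w\in L\}$ for all $r\in R$. Then $L$ is strongly Hausdorff.
\end{lemma}
\begin{proof}
Let $g,h:L\to M$ respect disjointness. For $r\in R$ and open $w\geq r$, we have $g(o\ve r)\we h(w^*)\leq(g(o)\ve g(w))\we h(w^*)\leq g(o)$. Taking the join over $w$ gives
\[
g(o\ve r)\we h(\neg r)\leq g(o).
\]
Since $o\leq\neg r$, and the elements $o\ve r$ have join $1$, we get $h(o)\leq g(o)$. By symmetry, $g(o)=h(o)$. Since $h(\neg r)\ve h(o\ve r)=1$, the displayed inequality now gives $g(o\ve r)\leq h(o\ve r)$, and again we have equality by symmetry. So $g(u\ve o)=h(u\ve o)$ for all $u\in L$. The restrictions of $g$ and $h$ to frame maps $\da o\to\da g(o)$ respect disjointness, and so $g(u\we o)=h(u\we o)$. By distributivity, $g(u)=h(u)$.
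\end{proof}

We now give a test for Hausdorff spaces, modelled on Urysohn's classical example of a noncompact H-closed space. Let $B$ be a nontrivial atomless complete Boolean algebra, and let $J$ be its set of ultrafilters. Let $\Z_\infty=\Z\cup\{\infty\}$ be the one-point compactification of $\Z$, and put $E_k^\pm=\{n\in\Z:\pm n\geq k\}$ for $k\geq1$. For $b\in B$ and $E\se\Z_\infty$, let $bE\in B^{\Z_\infty}$ have value $b$ on $E$ and $0$ elsewhere. Let $R$ consist of symbols $r_P^+,r_P^-$ for $P\in J$. We define $\G_H$ on the Boolean algebra $B^{\Z_\infty}\times\ca{P}(R)$, taking as open elements the joins of the generators
\[
bE\quad(b\in B,\ E\text{ clopen}),\qquad r_P^\eps\ve bE_k^\eps\quad(b\in P,\ k\geq1).
\]
The meet of two generators is a join of generators, and $R$ is closed discrete.

\begin{lemma}\label{l:htest}
The MT-algebra $\G_H$ is a test for the class of Hausdorff spaces.
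\end{lemma}
\begin{proof}
Given $f$, let $y$ adhere to $1\{\infty\}$. The entries $f(U)(\infty)\in B$, for open $U\ni y$, are nonzero and downward directed. So they lie in an ultrafilter $P$. Let $U\ni y$ be open and let $b\in P$. As $b\we f(U)(\infty)\neq0$, there is a generator $b'E\leq f(U)$ with $\infty\in E$ and $b\we b'\neq0$. Since $E$ is cofinite, $f(U)$ meets every $bE_k^\eps$. Thus $f(U)$ meets every open element above $r_P^\eps$. As the space is Hausdorff, $f[r_P^+]=y=f[r_P^-]$.
\end{proof}

\begin{theorem}\label{t:sh}
There is a fit, strongly Hausdorff locale with two distinct points which are identified by every map to a Hausdorff space. This locale is not in the hull of the Hausdorff spaces.
\end{theorem}
\begin{proof}
We take the frame of open elements of $\T(\G_H)$. By Proposition \ref{p:chain}, every map to a Hausdorff space takes its values in the proper subframe of those $u$ for which $p^+\leq u$ is equivalent to $p^-\leq u$. It remains to verify the two axioms.

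We first apply Lemma \ref{l:sh} to $\X'$ and the set of atoms $\Z\times J$. The frame $\da o$ is zero-dimensional, and so it is strongly Hausdorff. We obtain an open element $w$ above $s\in\Z\times J$ by choosing, in each copy $i$ in which $s$ is of the form $g_i(r)$, a generator above $r$. Distinct atoms of $R$ lie below disjoint generators, so distinct atoms of $\Z\times J$ lie below disjoint open elements. If $s$ is not in the image of $g_i$, then $o_i\leq w^*$. If $s=g_i(r_P^\eps)$ and $b\notin P$, we may choose $w$ to be disjoint from the element $b\Z_\infty$ of that copy. As $B$ is atomless, these elements have join $o_i$. So $\X'$ is strongly Hausdorff.

Next, we apply the lemma to $\T(\G_H)$ and $\{p^+,p^-\}$. The open elements $p^+\ve h_n^+$ and $p^-\ve h_n^-$ are disjoint, and their joins over $n$ are $\neg p^-$ and $\neg p^+$, respectively. So $\T(\G_H)$ is strongly Hausdorff.

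For fitness, we partition the top element into $c_1,c_2,c_3,c_4$. Here $c_1$ and $c_2$ are the joins, over all copies, of $1\Z$ and of $1\{\infty\}$, respectively, while $c_3=\bve_n s_n$ and $c_4=p^+\ve p^-$. By a \emph{cell} we mean a nonzero element $b\{n\}$ of one copy, with $n\in\Z_\infty$, or an atom of $\Z\times J$, or one of $p^+,p^-$. Every nonzero element is above a cell. From the definitions, each cell $k\leq c_l$ is closed, and $c_1\ve\dots\ve c_{l-1}\ve k$ is open. Now let $u\nleq v$ be open. Take the least $l$ with $u\we\neg v\we c_l\neq0$, and a cell $k$ below this element. Then $x=u\we(c_1\ve\dots\ve c_{l-1}\ve k)$ is open, and $x\we\neg v=k$. So $x\nleq v$, and $u\ve(x\to v)=u\ve\neg k=1$. By Lemma \ref{l:fit}, the frame is fit.
\end{proof}

\subsection{A regular test for Urysohn spaces}

By Theorem \ref{t:embed}, no test for Hausdorff spaces is regular. We now construct a regular test for Urysohn spaces. We begin with two combinatorial lemmas.

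From now on, $B$ is the algebra of regular open sets of $(\omega_2)^\N$, where $\omega_2$ is discrete. For a finite sequence $s$, let $[s]\in B$ be the set of its extensions. For $\alpha<\omega_2$, let $D_\alpha$ consist of the elements of $B$ lying below a countable join of elements $[s]$, where each $s$ has an entry $\geq\alpha$. Then $D_\alpha$ is an ideal closed under countable joins, $\bve D_\alpha=1$, and $D_\beta\se D_\alpha$ for $\alpha\leq\beta$.

\begin{lemma}\label{l:ideals}
For every ultrafilter $P$ of $B$, there is $\alpha(P)<\omega_2$ with $P\cap D_{\alpha(P)}=\emptyset$.
\end{lemma}
\begin{proof}
Otherwise, for each $\alpha$ there is a countable set $S_\alpha$ of finite sequences, each with an entry $\geq\alpha$, such that $b_\alpha=\bve\{[s]:s\in S_\alpha\}$ is in $P$. If $\alpha$ has cofinality $\omega_1$, there is $\gamma<\alpha$ such that no entry occurring in $S_\alpha$ lies in $[\gamma,\alpha)$. By Fodor's lemma, one $\gamma$ works for unboundedly many $\alpha$. Among these, choose $\alpha<\alpha'$ such that all entries occurring in $S_\alpha$ are below $\alpha'$. For $s\in S_\alpha$, the first entry which is $\geq\gamma$ is less than $\alpha'$. For $s'\in S_{\alpha'}$, the first entry which is $\geq\gamma$ is at least $\alpha'$. So $[s]\we[s']=0$ for all such $s$ and $s'$. Hence $b_\alpha\we b_{\alpha'}=0$, a contradiction.
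\end{proof}

Let $K$ be the set of ultrafilters of $B$, and fix $\alpha(P)$ for each $P\in K$. For sets $M_1,\dots,M_n$, and for $v,w$ in $H=M_1^{\omega_2}\times\dots\times M_n^{\omega_2}$, we write $v\equiv_\alpha w$ if $v_i\res\alpha=w_i\res\alpha$ for all $i$.

\begin{lemma}\label{l:box}
For every $n$, there are nonempty sets $M_1,\dots,M_n$ with the following property. For every function $c:H\to K$ there are $P\in K$ and $x,x'\in H$ such that $x\equiv_{\alpha(P)}x'$, we have $x_i\neq x_i'$ for all $i$, and $c$ has constant value $P$ on $\prod_i\{x_i,x_i'\}$.
\end{lemma}
\begin{proof}
We use induction, the case $n=0$ being trivial. Let $H'$ be the product obtained for $n-1$. Put $K'=K\times H'\times H'$, and choose $M_n$ with $|M_n|>|K'|$. Let $c:H'\times M_n^{\omega_2}\to K$ be given. For each $z\in M_n^{\omega_2}$, choose a triple $t(z)=(P,x,x')\in K'$ as in the statement for the function $c(-,z)$, and put $\beta(z)=\alpha(P)$. It suffices to find $z\neq z'$ with $t(z)=t(z')$ and $z\res\beta(z)=z'\res\beta(z)$.

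Suppose that there are none. Then, for each $\beta<\omega_2$ and $s\in M_n^\beta$, the function $t$ is injective on $T_s=\{z:\beta(z)=\beta,\ z\res\beta=s\}$. So $|T_s|<|M_n|$. We may therefore define $z^\circ\in M_n^{\omega_2}$ by recursion, so that $z^\circ(\beta)\neq z(\beta)$ for all $z\in T_{z^\circ\res\beta}$. But for $\beta=\beta(z^\circ)$ we have $z^\circ\in T_{z^\circ\res\beta}$, a contradiction.
\end{proof}

A \emph{fork of length $m$} in a frame is a pair of chains
\[
\phi_m^+\prec\dots\prec\phi_0^+,\qquad\phi_m^-\prec\dots\prec\phi_0^-,\qquad\text{with }\phi_0^+\we\phi_0^-=0.
\]
We call $\phi_m^+$ and $\phi_m^-$ its \emph{tips}.

\begin{proposition}\label{p:fork}
For every $m\geq0$, there is a regular MT-algebra $\G_m$ with dense points such that, for every map from $\G_m$ to a Hausdorff space, some point adheres to both tips of some fork of length $m$.
\end{proposition}
\begin{proof}
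Let $n=2m+2$, and let $H$ be as in Lemma \ref{l:box}. For $1\leq i\leq n$, let $A_i$ be the set of those $a\in B^H$ such that the symmetric difference of $a(v)$ and $a(w)$ is in $D_\alpha$ whenever $v\equiv_\alpha w$ and $v,w$ differ at most in coordinate $i$. This is a Boolean subalgebra of $B^H$. It is closed under countable joins, and it contains the constant functions.

Let $Q_i$ be the Cantor cube $2^{A_i}$. Its nonempty clopen sets are infinite. Its algebra of clopen sets is free on the sets $\langle a\rangle_i=\{q:q(a)=1\}$, for $a\in A_i$. Let $\rho_i$ be the Boolean homomorphism from this algebra to $A_i$ with $\rho_i(\langle a\rangle_i)=a$. Let $Q$ be the disjoint union of the $Q_i$, and put $C=B^H\times\ca{P}(Q)$. Call $(a,U)\in C$ \emph{basic} if, for each $i$, the set $U\cap Q_i$ differs by a finite set from a clopen $W\se Q_i$ with $\rho_i(W)=a$.

The basic elements form a Boolean subalgebra which contains all the atoms $(0,\{q\})$. Let $L$ be the set of joins of basic elements, and let $\G_m=(L,C)$. It is zero-dimensional, and so it is regular. It has dense points, since $(a,\emptyset)$ is basic only for $a=0$.

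\medskip

\emph{Claim 1. Let $(z,U)$ and $(z',U')$ be disjoint open elements. If $v\equiv_\alpha w$, and $v,w$ differ at most in coordinate $i$, then $z(v)\we z'(w)\in D_\alpha$.}

Write both elements as joins of basic ones, and let $\ca{W}$ and $\ca{W}'$ be the corresponding families of clopen subsets of $Q_i$. Thus $z=\bve\rho_i[\ca{W}]$ and $z'=\bve\rho_i[\ca{W}']$. A member of $\ca{W}$ and a member of $\ca{W}'$ have finite, hence empty, intersection. So $O=\bigcup\ca{W}$ and $O'=\bigcup\ca{W}'$ are disjoint. We now argue as in Bockstein's theorem \cite{bockstein48}. Since $Q_i$ satisfies the countable chain condition, countably many members of $\ca{W}$ have a union which is dense in $O$. So the interior of the closure of $O$ depends on countably many coordinates, and hence it is the union of countably many clopen sets $V_l$. These cover $O$ and miss $O'$. Put $a=\bve_l\rho_i(V_l)$, which is in $A_i$. Each member of $\ca{W}$ is covered by finitely many $V_l$, so $z\leq a$. We also have $a\we z'=0$. Therefore $z(v)\we z'(w)\leq a(v)\we\neg a(w)\in D_\alpha$.

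\medskip

\emph{Claim 2. Let $x,x'\in H$ differ in every coordinate. There is a fork of length $m$ with tips $(z,U)$ and $(z',U')$ such that $z(x)=z'(x')=1$.}

Choose $\beta<\omega_2$ with $x_i\res\beta\neq x_i'\res\beta$ for all $i$. For $v\in H$, let $d(v)$ be the number of indices $j$ with $v_j\res\beta\neq x_j\res\beta$, and let $d_i(v)$ be the number of such indices other than $i$. Let $e_k,e_{k,i}\in B^H$ be the characteristic functions of $\{v:d(v)\leq k\}$ and $\{v:d_i(v)\leq k\}$. Then $e_k\leq e_{k,i}\leq e_{k+1}$. We have $e_{k,i}\in A_i$, since $e_{k,i}$ does not depend on coordinate $i$. Put
\[
W_k=\bigcup_{i=1}^n\bigcup_{l=0}^k\langle e_{l,i}\rangle_i,\qquad u_k=(e_k,W_k),\qquad u_k'=(\neg e_{k+1},Q\sm W_k).
\]
Note that $\rho_i(W_k\cap Q_i)=e_{k,i}$.

We check that $u_k$ is open. For $b\in D_\beta$, viewed as a constant function, let $a=b\we e_k$. Suppose that $v\equiv_\alpha w$. If $\alpha\geq\beta$, then $a(v)=a(w)$. If $\alpha<\beta$, then both values are below $b\in D_\alpha$. So $a\in A_i$ for all $i$. As $a\leq e_{k,i}$, the element $(a,W_k\cap\bigcup_i\langle a\rangle_i)$ is basic. Since $\bve D_\beta=1$, the element $u_k$ is a join of such elements and of atoms $(0,\{q\})$. The same argument applies to $u_k'$, because $\neg e_{k+1}\leq\neg e_{k,i}$.

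We have $u_k\we u_k'=0$ and $u_{k+1}\ve u_k'=1$. Hence $u_k\prec u_{k+1}$ and $u_{k+1}'\prec u_k'$. So $\phi_k^+=u_{m-k}$ and $\phi_k^-=u_{m+k}'$ define a fork, with tips $u_0$ and $u_{2m}'$. It is as required, since $d(x)=0$ and $d(x')=2m+2$.

\medskip

Finally, let $f$ be a map from $\G_m$ to a Hausdorff space. For $v\in H$, let $f_v(U)\in B$ be the value at $v$ of the first component of $f(U)$. By Lemma \ref{l:adhere}, there is a point $y_v$ with $f_v(U)\neq0$ for all open $U\ni y_v$. Let $c(v)$ be an ultrafilter containing all these elements. Take $P$, $x$ and $x'$ as in Lemma \ref{l:box}. Let $v,w\in\prod_i\{x_i,x_i'\}$ differ in one coordinate. If $y_v$ and $y_w$ had disjoint open neighborhoods $U$ and $U'$, then $f_v(U)\we f_w(U')$ would be in $P$. By Claim 1, it would also be in $D_{\alpha(P)}$, which is impossible. So $y_v=y_w$. Changing one coordinate at a time, we obtain $y_x=y_{x'}$. This point adheres to both tips of the fork in Claim 2.
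\end{proof}

The fork in Proposition \ref{p:fork} depends on the map. We anticipate all possible choices by placing copies of the $\G_m$ on a tree.

\begin{proposition}\label{p:utest}
There is a regular test $\G_U$ with dense points for the class of Urysohn spaces.
\end{proposition}
\begin{proof}
Write $\G_m=(L_m,C_m)$, and let $\Phi_m$ be the set of forks of length $m$ in $L_m$. Each $\Phi_m$ has at least two elements, so $J=\prod_{m\geq0}\Phi_m$ is infinite. Let $T$ be the set of finite initial segments of members of $J$, and let $R$ consist of symbols $r_j^+,r_j^-$ for $j\in J$. Put
\[
C=\ca{P}(R)\times\prod_{t\in T}C_{|t|}.
\]
For $r=r_j^\eps$ and $k\geq0$, define $N_k(r)\in C$ as follows. Its component in $\ca{P}(R)$ is $\{r\}$. For $m\geq k$, its component at $j\res m$ is the term $j(m)_k^\eps$ of the fork $j(m)$. All its other components are $0$. The sequence $N_k(r)$ decreases with $k$. We declare $u\in C$ to be open if its component at each $t\in T$ is open and, for each $r\in R$ with $r\leq u$, we have $N_k(r)\leq u$ for some $k$. This defines an MT-algebra $\G_U$ with dense points, in which $R$ is closed discrete and each $N_k(r)$ is open.

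An open or closed element of one factor $C_{|t|}$ remains so in $\G_U$, as it is disjoint from every $N_k(r)$ with $k>|t|$. For regularity, then, it suffices to show that $N_{k+1}(r)\prec N_k(r)$ for $r=r_j^\eps$. Let $c$ be obtained from $N_{k+1}(r)$ by taking the closure of its component at each $t\in T$. Then $c\leq N_k(r)$. The element $c$ is disjoint from $N_0(r_j^{-\eps})$, by the definition of a fork. For $j'\neq j$, it is disjoint from $N_l(r_{j'}^\pm)$ as soon as $j'\res l\neq j\res l$. So $c$ is closed, as required.

Let $f$ be a map from $\G_U$ to a Urysohn space. Its component at $t\in T$ is a map from $\G_{|t|}$. By Proposition \ref{p:fork}, there are a fork $\phi(t)\in\Phi_{|t|}$ and a point $y_t$ which adheres to both of its tips, taken in the factor at $t$. Define $j\in J$ recursively by $j(m)=\phi(j\res m)$. Let $U^+$ and $U^-$ be open neighborhoods of $f[r_j^+]$ and $f[r_j^-]$. For some $k$, we have $N_k(r_j^\eps)\leq f(U^\eps)$ for both signs. In the factor at $j\res k$, the two tips of $j(k)$ are then below $f(U^+)$ and $f(U^-)$, respectively. So $y_{j\res k}$ lies in the closures of both $U^+$ and $U^-$. As the space is Urysohn, $f[r_j^+]=f[r_j^-]$.
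\end{proof}

\subsection{Constant maps}

We now have a regular MT-algebra $\T(\G_U)$ with two atoms which no map to a Urysohn space separates. We use it to identify a dense set of points.

\begin{lemma}\label{l:dense}
For every regular frame $M$, there is a regular MT-algebra $(L,C)$ with dense points such that $M\cong\up o$ for some $o\in L$.
\end{lemma}
\begin{proof}
Let $(M,A)$ be the $T_1$ Raney extension of $M$, so that $M$ is a subframe of the complete Boolean algebra $A$. Let $Q$ be the set of pairs $(P,n)$, where $P$ is a prime filter of $M$ and $n\in\N$. Put $Q_{a,k}=\{(P,n):a\in P,\ n\geq k\}$. Let $C=A\times\ca{P}(Q)$, and let $L$ consist of the joins of the atoms $(0,\{q\})$ and the elements $(a,Q_{a,k})$, for $a\in M$ and $k\in\N$. This is a subframe, in which the atoms $(0,\{q\})$ are complemented. If $b\prec a$, then $(b^*,Q\sm Q_{b,k})$ is open, and it witnesses $(b,Q_{b,k})\prec(a,Q_{a,k})$. So $L$ is regular. There are dense points, as $Q_{a,k}\neq\emptyset$ for $a\neq0$. Finally, take $o=(0,Q)$.
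\end{proof}

\begin{theorem}\label{t:constant}
Every regular locale is a closed sublocale of a regular locale on which all maps to Urysohn spaces are constant.
\end{theorem}
\begin{proof}
Let $M$ be a regular frame, which we may assume to be nontrivial. Let $\X_0$ be given by Lemma \ref{l:dense}, and fix an atom $x_0$ of it. Given $\X_n=(L_n,C_n)$, form $\X_{n+1}$ by gluing to $\X_n$ one copy of $\T(\G_U)$ for each atom $x$ of $C_n$, along $p^+\mapsto x$ and $p^-\mapsto x_0$. In these gluings all open elements are small. By Proposition \ref{p:chain} and Lemma \ref{l:glue}, each $\X_n$ is regular and has dense points.

Let $C$ be the inverse limit of the projections $C_{n+1}\to C_n$. This is the product of $C_0$ with all the factors added later. Write $\pi^n:C\to C_n$ for its projections, and let
\[
L=\{u\in C:\pi^n(u)\in L_n\text{ for all }n\}.
\]
An open element of $\X_0$, extended by the top element in all later factors, belongs to $L$. Hence $L_0$ is a closed sublocale of $L$, and so is $M$.

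Let us show that $L$ is regular. Let $u\in L$, and let $v_n\in L_n$ satisfy $\ol{v_n}\leq\pi^n(u)$. Applying Lemma \ref{l:glue}(1) repeatedly, we find $v_m\in L_m$ for $m>n$ such that $\ol{v_m}\leq\pi^m(u)$, and such that both the $v_m$ and the $\ol{v_m}$ are compatible with the projections. These two sequences define an open element $v$ and a closed element $k$ of $(L,C)$, with $v\leq k\leq u$ and $\pi^n(v)=v_n$. So $u$ and $\bve\{v:v\prec u\}$ have the same image under every $\pi^n$, and they are equal.

Now let $f$ be a map from $L$ to a Urysohn space $Y$, and put $y=f[x_0]$. Let $x$ be an atom of some $C_n$. Following $f$ by $\pi^{n+1}$, and then by the homomorphism $\pi_x$ of Subsection \ref{s:glue}, we obtain a map $f'$ from $\T(\G_U)$. It satisfies $f'[p^+]=f[x]$ and $f'[p^-]=y$. By Propositions \ref{p:chain} and \ref{p:utest}, $f[x]=y$. So, if $U$ is an open set with $y\notin U$, then no $\pi^n(f(U))$ is above an atom. As each $\X_n$ has dense points, $f(U)=0$. If $y\in U$, then $1=f(U)\ve f(Y\sm\{y\})=f(U)$. Hence $f$ is constant.
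\end{proof}

\begin{remark}
Passing from frames to Raney extensions does not produce more maps. A morphism in the sense of \cite{suarez}, from the Raney extension of a space $Y$ to a Raney extension $(L,C)$, preserves meets and restricts to a frame map $\Om(Y)\to L$. So, for $L$ as in Theorem \ref{t:constant} and $Y$ Urysohn, it takes only the values $0$ and $1$, whichever extension of $L$ we choose.
\end{remark}

\section{Separation axioms generated by spaces}

We say that a property of locales is \emph{generated by spaces} if every locale with this property is in the hull of the spaces whose frames of opens have it. As recalled in the introduction, this is the case for the $T_1$-locales and for the completely regular locales. We can now decide the four axioms in between.

\begin{theorem}
Fitness is generated by spaces. The Hausdorff property, the strong Hausdorff property and regularity are not.
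\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{t:fit}. The locale of Theorem \ref{t:sh} has both Hausdorff properties, and a space whose frame has either of them is Hausdorff. For regularity, apply Theorem \ref{t:constant} to a regular frame with more than two elements. The resulting frame is not generated by $0$ and $1$, and so it is not in the hull of the regular spaces.
\end{proof}

Let $\ca{H}$ be the hull of the Hausdorff spaces. By definition, it is contained in every class of locales which includes the Hausdorff spaces and is closed under sublocales and products.

\begin{theorem}\label{t:hull}
The class $\ca{H}$ is closed under sublocales and products, and it has the following properties.
\begin{enumerate}
\item A space $Y$ is Hausdorff if and only if $\Om(Y)\in\ca{H}$.
\item Every regular locale is in $\ca{H}$.
\item Every compact locale in $\ca{H}$ is regular.
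\item Neither of $\ca{H}$ and the class of strongly Hausdorff locales contains the other.
\end{enumerate}
\end{theorem}
\begin{proof}
All members of $\ca{H}$ are Hausdorff locales, which gives (1). Item (2) follows from Theorem \ref{t:embed}. Item (4) follows from Theorem \ref{t:sh}, together with the known fact that some Hausdorff spaces are not strongly Hausdorff (see \cite{johnstone82}, III.1).

For (3), let $L\in\ca{H}$ be compact. The elements $a$ with $a=\bve\{x:x\prec a\}$ form a subframe. So it suffices to show that it contains $f(U)$, for each map $f$ from $L$ to a Hausdorff space $Y$ and each open $U$. Let $U_0$ be the largest open set with $f(U_0)=0$, and put $Y_0=Y\sm U_0$. If an open set $V$ contains $Y_0$, then $f(V)=1$. Conversely, let $f(V)=1$ and $y\notin V$. Then $V$ is a directed union of opens each of which misses a neighborhood of $y$. By compactness, $f$ sends one of these to $1$, and so $y\in U_0$. Thus $f(V)=1$ if and only if $Y_0\se V$, and it follows that $Y_0$ is compact.

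For each $y\in U\cap Y_0$, we may therefore choose disjoint opens $V_y$ and $W_y$ with $y\in V_y\se U$ and $Y_0\sm U\se W_y$. Then $f(W_y)\ve f(U)=1$, so that $f(V_y)\prec f(U)$. As $U\se U_0\cup\bigcup_y V_y$, we have $f(U)=\bve_y f(V_y)$.
\end{proof}

\begin{remark}
There are compact Hausdorff frames which are not regular (see \cite{ps92,pp21}). By item (3), these already show that the Hausdorff property is not generated by spaces. No such argument is available for the strong Hausdorff property or for regularity, since compact locales with either property are compact Hausdorff spaces.
\end{remark}

The definition of $\ca{H}$ refers to spaces, and it remains open whether $\ca{H}$ can be described by a first-order condition on frames. We also do not know whether total unorderedness and $\ca{F}$-separatedness, two weakenings of fitness discussed in \cite{arrieta}, are generated by spaces.

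\end{document}
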